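\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}_0}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\hv}{\mathrm{hv}}

\begin{document}

\title[Optimal Khintchine and Haagerup inequalities]{Optimal Khintchine inequalities for graph products and optimal Haagerup inequalities for right-angled Hecke C$^\ast$-algebras}
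\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided Khintchine inequality for operators of length $d$ in a reduced graph product of C$^\ast$-algebras. We determine the exact order of growth of its best constant, logarithmic factors included, for every finite graph and all vertex algebras. We also determine the exact order of the best constant in the Haagerup inequality for every right-angled Hecke C$^\ast$-algebra. These results sharpen and correct inequalities of Caspers, Klisse and Larsen. They give the degree of rapid decay of all right-angled Coxeter and Artin groups.
\end{abstract}

\maketitle

\section*{Introduction}

Haagerup \cite{Haagerup} showed that $\|x\|\le (d+1)\|x\|_2$ when $x$ is supported on the words of length $d$ in a free group. Buchholz \cite{Buchholz} found the version with operator coefficients, where the $L^2$-norm is replaced by the norms of the matrices obtained by cutting words in two. Ricard and Xu \cite{RX} extended this Khintchine inequality to reduced free products, with constant $2d+1$.

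Caspers, Klisse and Larsen \cite{CKL} took up the problem for the graph products $(A,\varphi)=\ast_{s,\Gamma}(A_s,\varphi_s)$ of \cite{CF}. They map the span $\Sigma_d$ of the reduced operators of length $d$ into a direct sum $X_d$ of Haagerup tensor products. Their Theorem 0.1 states that the inverse of this map $j_d$ has completely bounded norm at most $(\#\mathrm{Cliq}(\Gamma))^3d$, and they ask whether the constant can be improved. It turns out that a linear bound fails in general, already when $\Gamma$ is a square (Example \ref{Ex=Square}), while in other cases the growth is slower than linear. Here we find the true order of growth in all cases.

Throughout, $\Gamma$ is a finite simplicial graph with vertex set $S$ and clique number $\omega$, and the $A_s$ are unital C$^\ast$-algebras with GNS-faithful states. To discard trivialities we assume that $A_s\ne\bC$ for all $s$ and that $\Gamma$ is not complete.

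Call a vertex $s$ {\bf thin} if $(A_s,\varphi_s)$ is $C^\ast(\bZ_2)$ with its canonical trace, and {\bf thick} otherwise. A {\bf block} is a set of at least two vertices which is connected in the complement of $\Gamma$. It is {\bf light} if it consists of two thin vertices, and {\bf heavy} otherwise. Two sets of vertices are {\bf orthogonal}, written $B\perp B'$, if every vertex of $B$ is adjacent to every vertex of $B'$. A family of pairwise orthogonal blocks has {\bf type} $(i,j)$ if it consists of $i$ heavy and $j$ light blocks. Letting $(i,j)$ run over all types that occur, we put
\[
m=\max (i+j),\qquad \alpha=\max(3i+j),\qquad (h,\ell)=\text{the lexicographically largest }(i,j).
\]
Thus $h+\ell\le m\le\omega$, and $m=1$ exactly when $\Gamma$ has no induced square.

\begin{theorem}\label{Thm=A}
The map $j_d:\Sigma_d\to X_d$ of \eqref{Eqn=Xd} is completely contractive and injective. The constant $K_d=\|j_d^{-1}:j_d(\Sigma_d)\to A\|_{cb}$ has the following properties.
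\begin{enumerate}[label=(\roman*)]
\item $K_d\le 6^\omega(d+1)d^{m-1}$ for all $d\geq 1$.
\item For $d\ge2$,
\[
K_d\asymp\begin{cases} d^{h}(\log d)^{\ell}&\text{if }h\ge1,\\ (\log d)^{\ell-1}&\text{if }h=0.\end{cases}
\]
The constant in the upper estimate depends only on $\Gamma$.
\end{enumerate}
In particular $K_d\asymp d^m$ whenever no vertex is thin.
\end{theorem}

Besides \cite{CKL}, the closest earlier result is due to Santos \cite{Santos}. He proves the two-sided inequality for median groups of rank $\nu$ with constant $\binom{\nu+d}{d}$. When all vertices are thin this gives $K_d\lesssim d^\omega$. For $d=1$ and semicircular variables, the dependence on the graph is studied in \cite{CM,STY}.

Our second result concerns the Hecke C$^\ast$-algebra $C^\ast_{r,q}(W)$ of the right-angled Coxeter group $W$ of $\Gamma$. It is a graph product in which $s$ is thin exactly when $q_s=1$. A Haagerup inequality with linear constant is stated in \cite[Theorem 0.2]{CKL}. Klisse and Perovi\'c \cite{KP} showed that the stronger Haagerup-type condition of Ozawa and Rieffel holds if and only if $\Gamma$ has no induced square.

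\begin{theorem}\label{Thm=B}
For every right-angled Hecke C$^\ast$-algebra $C^\ast_{r,q}(W)$ as above and $d\ge1$,
\[
\sup_{0\neq x\in\Sigma_d}\frac{\|x\|}{\|x\|_2}\asymp d^{(\alpha-1)/2},\qquad
\sup_{0\ne x\in\Sigma_0+\dots+\Sigma_d}\frac{\|x\|}{\|x\|_2}\asymp d^{\alpha/2}.
\]
In particular, the linear Haagerup inequality holds if and only if $\alpha\le3$.
\end{theorem}

The {\bf degree of rapid decay} of a finitely generated group \cite{Nica1} is the infimum of the $t$ such that $\|x\|\lesssim d^t\|x\|_2$ for $x$ supported in the ball of radius $d$. Nica showed that it is half the growth degree for groups of polynomial growth, and $3/2$ for non-elementary hyperbolic groups \cite{Nica1,Nica2}. For right-angled Coxeter and Artin groups it is finite by \cite{CR}. To our knowledge its value was not known.

\begin{corollary}\label{Cor=C}
The right-angled Coxeter group of $\Gamma$ has degree of rapid decay $\alpha/2$, where all vertices are taken to be thin. A finitely generated right-angled Artin group has degree $\frac12\max(3i+j)$, the maximum being over its special subgroups of the form $\mathbb F_2^{\,i}\times\bZ^j$.
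\end{corollary}

As in \cite{CR,Sapir,Santos}, the upper bounds come from counting the possible centres of a triangle with a given side. An unweighted count loses powers of $d$. The new ingredient is a weight which records, at each scale, in how many directions the centre can be moved. These weights have bounded sum along any side, and the weights on the different sides of a triangle cannot all be small.

\subsection*{\normalfont\emph{Structure}}
Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Two} contains Theorem \ref{Thm=A}(i) and the counterexample to a linear bound. The weights are constructed in Section \ref{Sect=Count}. We use them to prove Theorem \ref{Thm=A}(ii) in Section \ref{Sect=Khin}, and Theorem \ref{Thm=B} and its corollary in Section \ref{Sect=Haag}.

\section{Preliminaries and notation}\label{Sect=Prelim}

\subsection{General notation}
Let $\bN=\{0,1,2,\dots\}$. The {\bf dyadic} numbers are $1,2,4,\dots$. Up to Section \ref{Sect=Upper} inclusive, the constants in $\lesssim$, $\asymp$ and $O(1)$ depend only on $\Gamma$. After that they may also depend on the vertex algebras.

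\subsection{Words and heaps}
Let $W$ be the right-angled Coxeter group generated by $S$, adjacent vertices commuting, and let $W_B$ be the subgroup generated by $B\subseteq S$. A product in $W$ is {\bf reduced} if the lengths of its factors add up. If $w=uv$ is reduced, $u$ is a {\bf prefix} of $w$. Prefixes of length one are {\bf initial letters}, and final letters are defined likewise. A product $uv$ is reduced if and only if no letter is both final in $u$ and initial in $v$.

The {\bf heap} \cite{Viennot} of a reduced word $w=s_1\cdots s_n$ is the set $\{1,\dots,n\}$, where $i$ carries the label $s_i$, with the partial order generated by putting $i$ below $j$ if $i<j$ and $s_i,s_j$ are equal or non-adjacent. We recall its standard properties.
\begin{itemize}
\item Linear extensions correspond to reduced expressions of $w$, and ideals (lower sets) correspond to prefixes. Convex subsets are again heaps of reduced words.
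\item Incomparable elements have adjacent labels. So the occurrences of a letter form a chain, and antichains have at most $\omega$ elements.
\item If one element covers another, their labels are distinct and non-adjacent.
\end{itemize}
We identify words with their heaps. For ideals $u,u'$ of $w$, no element of $u\setminus u'$ is comparable with an element of $u'\setminus u$. Hence
\begin{equation}\label{Eqn=Orth}
\text{the label sets of $u\setminus u'$ and $u'\setminus u$ are orthogonal.}
\end{equation}
We write $\dn\nu$ for the ideal generated by an element $\nu$, and call its cardinality the {\bf depth} of $\nu$. The largest prefix of $w$ in $W_B$ is denoted by $w_B$, and the number of occurrences of $s$ in $w$ by $|w|_s$.

\subsection{Cuts and tripods}
A clique $c$, possibly empty, is identified with the product of its vertices. A {\bf $c$-cut} of $w$ is a triple $\gamma=(u,c,v)$ such that $w=ucv$ is reduced. Its {\bf level} is $|u|$. Its first and second {\bf legs} are $cu^{-1}$ and $cv$; they are exchanged on passing to $w^{-1}$. If $uc$ and $cv$ are reduced, then
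\begin{equation}\label{Eqn=Red}
ucv\text{ is reduced}\iff\text{every common initial letter of $cu^{-1}$ and $cv$ lies in $c$.}
\end{equation}
A $c$-cut of $w$ is determined by its {\bf position} $(|u|_s)_s\in\bZ^S$. We measure distances between $c$-cuts of $w$ by the $\ell^1$-distance of their positions, which is $\#(u\triangle u')$.

A {\bf tripod} is a quadruple $(u,c,v,z)$ such that $ucv$, $ucz$ and $v^{-1}cz$ are reduced. These three cuts are its {\bf sides}. Each side has two of the three {\bf legs} $cu^{-1}$, $cv$, $cz$. The tripod is {\bf thick} if all vertices of $c$ are thick. By \eqref{Eqn=Red},
\begin{equation}\label{Eqn=Thin}
\text{a thin letter is initial in at most one leg of a thick tripod.}
\end{equation}

\subsection{Graph products of operator algebras}
We follow \cite{CF,CKL}. Let $A_s^\circ=\ker\varphi_s$ and let $\cH_s$ be its closure in the GNS-space. The graph product $A$ acts on $\cH=\bigoplus_{w\in W}\cH_w$, where $\cH_e=\bC\Omega$ and $\cH_{uv}=\cH_u\otimes\cH_v$ for reduced products. Put $\cH^{(k)}=\bigoplus_{|w|=k}\cH_w$, and let $P_s$ project onto the words with initial letter $s$. Each $x\in A_s^\circ$ is the sum of a creation operator $P_sxP_s^\perp$, a diagonal operator $P_sxP_s$ and an annihilation operator $P_s^\perp xP_s$. Such operators at adjacent vertices commute, and $P_sP_t=0$ if $s,t$ are distinct and non-adjacent. A {\bf reduced operator of type} $w=s_1\cdots s_d$, with $|w|=d$, is a product $x_1\cdots x_d$ with $x_i\in A_{s_i}^\circ$. These operators span $\Sigma_d$.

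\subsection{Hecke C$^\ast$-algebras}
For $q\in\mathbb R_{>0}^S$ put $p_s=q_s^{1/2}-q_s^{-1/2}$ and $p_c=\prod_{s\in c}p_s$. The algebra $C^\ast_{r,q}(W)\subseteq\cB(\ell^2(W))$ is generated by the operators $T_s=\lambda_s+p_sP_s$. It is the graph product of the two-dimensional algebras $\bC1+\bC T_s$, see \cite[Section 1]{CKL}. The reduced operators $T_w=T_{s_1}\cdots T_{s_d}$ are orthonormal for the canonical trace, and we write $x=\sum_w x(w)T_w$.

\section{A two-sided graph product Khintchine inequality}\label{Sect=Two}

Let $x$ be a reduced operator of type $w$ and let $(u,c,v)$ be a cut of $w$ with $|u|=k$, $|c|=l$. Order the factors of $x=x_1\cdots x_d$ accordingly. Define $x[u,c,v]:\cH_{v^{-1}}\otimes\cH_c\to\cH_u\otimes\cH_c$ by
\[
x[u,c,v](\xi\otimes\zeta)=\langle \xi,x_d^\ast\cdots x_{k+l+1}^\ast\Omega\rangle\; x_1\cdots x_k\Omega\otimes\Big(\bigotimes_{k<i\le k+l}P_{s_i}x_iP_{s_i}\Big)\zeta .
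\]
Put $x[u,c,v]=0$ if $(u,c,v)$ is not a cut of $w$. The first part of the next lemma is a reformulation of \cite[Lemma 2.5]{CKL}, which goes back to \cite{RX}.

\begin{lemma}\label{Lem=Expand}
For vectors $\xi=(\xi_y)_{y\in W}$ and $\eta=(\eta_y)_{y\in W}$ with finitely many non-zero components,
\begin{equation}\label{Eqn=Expand}
\langle x\xi,\eta\rangle=\sum_{\text{tripods }(u,c,v,z)}\big\langle (x[u,c,v]\otimes1)\xi_{v^{-1}cz},\eta_{ucz}\big\rangle .
\end{equation}
If $uc$ and $cv$ are reduced and $|u|+|c|+|v|=d$, then $x[u,c,v]$ is the matrix entry of $x$ from $\cH_{v^{-1}c}$ to $\cH_{uc}$.
\end{lemma}

\begin{proof}
Split each $x_i$ into its three parts and expand. Suppose $\nu'$ covers $\nu$ in $w$. They are consecutive in some reduced expression, and the projections of their labels are orthogonal. So in a non-zero term $\nu$ creates or $\nu'$ annihilates. It follows that the creating elements form an ideal $u$, the annihilating elements an upper set $v$, and the diagonal elements an antichain $c$. The term of the cut $(u,c,v)$ vanishes on $\cH_y$ unless $y=v^{-1}cz$ with $v^{-1}cz$ and $ucz$ reduced, and then it acts as $x[u,c,v]\otimes1$. This is \eqref{Eqn=Expand}.

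Let a tripod $(u',c',v',z)$ contribute to the entry in question, so that $uc=u'c'z$ and $v^{-1}c=v'^{-1}c'z$. Comparing lengths gives $|c'|+2|z|=|c|$. Each $s\in c$ is final in $c'z$: otherwise $s$ would be adjacent to all letters of $c'z$ and final in both $u'$ and $v'^{-1}$, and $u'c'v'$ would not be reduced. Thus $|c'|+|z|\ge|c|$, which forces $z=e$ and $c'=c$.
\end{proof}

By the second part, $x\mapsto x[u,c,v]$ extends linearly to $\cB(\cK)\otimes\Sigma_d$ for any finite-dimensional Hilbert space $\cK$, and \eqref{Eqn=Expand} persists. We mostly suppress $\cK$. Consider the operator matrices
\[
J_{k,c}(x)=(x[u,c,v])_{|u|=k,\ |v|=d-k-|c|},\qquad J_c(x)=(x[u,c,v])_{u,v\in W}=\bigoplus_kJ_{k,c}(x).
\]
With C and R denoting column and row structures, define
\begin{equation}\label{Eqn=Xd}
X_d=\bigoplus_{c}\bigoplus_{k=0}^{d-|c|}\cH^{(k)}_{\rm C}\otimes_h\cB(\cH_c)\otimes_h\overline{\cH^{(d-k-|c|)}}_{\rm R},\qquad j_d(x)=(J_{k,c}(x))_{k,c}.
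\end{equation}
The sum is an $\ell^\infty$-sum. As usual, each summand is viewed completely isometrically as a space of operators from $\cH^{(d-k-|c|)}\otimes\cH_c$ to $\cH^{(k)}\otimes\cH_c$. This is the construction of \cite{CKL}, with two differences. There each $J_{k,c}$ is divided further into $O(1)$ submatrices. Moreover, a word is taken there to have at most one cut in each submatrix, whereas we record all its cuts.

For Hecke algebras \eqref{Eqn=Expand} reads
\begin{equation}\label{Eqn=Hecke}
\langle x\xi,\eta\rangle=\sum_{\text{tripods}}p_c\,x(ucv)\,\xi(v^{-1}cz)\,\overline{\eta(ucz)}.
\end{equation}

\begin{lemma}\label{Lem=Prefix}
For $0\le k\le d$, every $y\in W$ has at most $3^\omega d^{m-1}$ prefixes of length $k$.
\end{lemma}

\begin{proof}
By Dilworth's theorem, fix a partition of $y$ into at most $\omega$ chains. Let $u$ be an ideal of size $k$, and let $u^\circ$ be $u$ without its maximal elements. Choose a minimal family $\nu_1,\dots,\nu_r$ of maximal elements of $u$ with $u^\circ=\bigcup_i(\dn\nu_i\setminus\{\nu_i\})$. By minimality, $\nu_i$ covers an element $\nu_i'$ lying below no other $\nu_j$. Elements of different pairs $\{\nu_i',\nu_i\}$ are then incomparable. So the labels of these pairs are orthogonal blocks, and $r\le m$.

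Record which chains contain a maximal element of $u$, and which of those contain some $\nu_i$. Record also the places of $\nu_1,\dots,\nu_{r-1}$ in their chains, the $\nu_i$ being numbered in the order of the chains. There are at most $3^\omega d^{m-1}$ records. A record determines $\#u^\circ$. It therefore determines $u^\circ$, since the above union increases as $\nu_r$ moves up its chain. Finally $u$ is obtained from $u^\circ$ by adding the next element of each recorded chain.
\end{proof}

The factorization used below follows Buchholz \cite{Buchholz}; for median groups it appears in \cite{Santos}.

\begin{proof}[Proof of Theorem \ref{Thm=A}(i)]
By Lemma \ref{Lem=Expand}, $J_{k,c}(x)$ is a corner of $x$ padded with zeros. So $j_d$ is completely contractive. Let $R_{k,l}:\cH\to\bigoplus_{|c|=l}\cH^{(k)}\otimes\cH_c\otimes\cH$ send $\xi\in\cH_y$ to the sum of its copies in $\cH_u\otimes\cH_c\otimes\cH_z$, over all cuts $y=ucz$ with $|u|=k$ and $|c|=l$. All these copies are orthogonal. Given $u$, the clique $c$ consists of initial letters of $u^{-1}y$. So Lemma \ref{Lem=Prefix} gives $\|R_{k,l}\|^2\le\binom\omega l3^\omega d^{m-1}$. Formula \eqref{Eqn=Expand} says that
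\[
x=\sum_{l}\sum_{k=0}^{d-l}R_{k,l}^\ast\Big(\bigoplus_{|c|=l}J_{k,c}(x)\otimes1\Big)R_{d-k-l,l}.
\]
Hence $\|x\|\le6^\omega(d+1)d^{m-1}\|j_d(x)\|$ at every matrix level.
\end{proof}

\begin{remark}
For free products the $R_{k,l}$ are contractions, and the proof returns the constant $2d+1$ of \cite{RX}. If $\Gamma$ has no induced square, our constant $6^\omega(d+1)$ does not involve the number of vertices. It is smaller than $(\#\mathrm{Cliq}(\Gamma))^3d$, because $\#\mathrm{Cliq}(\Gamma)\geq 2^\omega+1$.
\end{remark}

\begin{example}\label{Ex=Square}
Let $\Gamma$ be the square with non-adjacent pairs $\{s,t\}$ and $\{s',t'\}$. Take the Hecke algebra with all parameters $p_s$ equal to $p>0$. In $W_{\{s,t\}}$, apply \eqref{Eqn=Hecke} to $T_{(st)^n}$, with $\xi=\eta$ the indicator of the ball of radius $R+2n$. Each of the $2n$ letters is the clique of $R+1$ tripods with $|z|\le R$. Letting $R\to\infty$ gives $\|T_{(st)^n}\|\ge pn$. So $x=T_{(st)^n}\otimes T_{(s't')^n}$, of length $d=4n$, satisfies
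\[
\|x\|\ge p^2d^2/16,\qquad\|x\|_2=1,\qquad\|j_d(x)\|\le\max(1,p^2).
\]
The last estimate holds whether one or all cuts are recorded, as distinct $c$-cuts occupy distinct rows and columns. Thus the linear bounds in \cite[Theorems 0.1 and 0.2]{CKL} do not hold as stated. The reason is that the permutation in \cite[Definition 2.3]{CKL} need not be unique: the prefixes $(st)^i(s't')^{n-i}$, $0<i<n$, all have the same data.
\end{example}

\section{A weighted count of cuts}\label{Sect=Count}

This section is purely combinatorial. Depths in a leg are always computed in the heap of that leg.

\begin{definition}
Let $B$ be a block and $a\in W$. Let $r_B(a)$ be the least $N$ such that every letter of $B$ occurs in $a_B$ at depth at most $N$, with $r_B(a)=\infty$ if there is none. If it is finite, let $\rho_B(a)$ be the minimum, over $s\in B$, of the depth of the last occurrence of $s$ in $a_B$. At scale $N$, the block $B$ is {\bf born} for $a$ if $r_B(a)\le N$, and {\bf alive} for $a$ if $r_B(a)\le N<\rho_B(a)$. It is born, or alive, for a cut if it is so for both legs.
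\end{definition}

The union of two non-orthogonal born blocks is a born block. Hence the maximal born blocks of a cut at a given scale are pairwise orthogonal.

\begin{lemma}\label{Lem=Alive}
If $B$ is alive and $C$ is born for $a$ at scale $N$, then $C\subseteq B$ or $C\perp B$. In particular, distinct alive blocks are orthogonal, and a block alive for a cut is a maximal born block of that cut.
\end{lemma}

\begin{proof}
Let $t\in C\setminus B$ and $s\in B$. Then $t$ occurs in $a$ at depth at most $N$, and $s$ occurs in $a_B$ at greater depth. If $s,t$ were non-adjacent, the former occurrence would lie below the latter, hence in $a_B$, which is impossible. So $C\setminus B\perp B$. As $C$ is a block, $C\setminus B$ or $C\cap B$ is empty.
\end{proof}

\begin{definition}
Fix $\varepsilon=1/(2\#S)$. Let $\cE$ be a set of blocks and $\gamma$ a cut. Give each maximal born block of $\gamma$ at scale $N$ the value $1$ if it is alive and $\varepsilon$ if not. Let $\dim_\cE(\gamma,N)$ be the total value of those which belong to $\cE$. For $R\geq1$ put
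\[
\mu_R^\cE(\gamma)=\prod_{N\le R\text{ dyadic}}2^{-\dim_\cE(\gamma,N)}.
\]
We write $\mu_R$, $\mu_R^{s}$ and $\mu_R^\hv$ when $\cE$ consists of all blocks, of the blocks not containing the vertex $s$, and of the heavy blocks, respectively. A cut with legs $a,b$ is {\bf stiff} if $\min(|a_B|,|b_B|)\le4$ for every light block $B$.
\end{definition}

The next lemma locates a cut from one nearby element of the heap.

\begin{lemma}\label{Lem=Anchor}
Suppose that $S$ is a block, and let $\nu$ be an element of the heap $w$. There is a family of at most $2^{\#S}$ ideals of $w$ with the following property. Let $(u,c,v)$ be a cut of $w$ whose leg $b=cv$ contains $\nu$ at depth at most $L$, and let $r_S(b)\le L$. Then some ideal $D$ of the family satisfies
\[
u\subseteq D\quad\text{and}\quad r_S(b)\le\#(D\setminus u)\le L\,\#S.
\]
In particular, for fixed $c$ and $L$ these cuts lie in $O(1)$ sets of diameter $\lesssim L$.
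\end{lemma}

\begin{proof}
List $S=\{s_1,\dots,s_n\}$ so that $s_1$ labels $\nu$ and each later vertex is non-adjacent to an earlier one. We construct ideals $D_i$ such that $D_i\setminus u$ has at most $iL$ elements and contains the letters $s_1,\dots,s_i$. Take $D_1=\dn\nu$.

If $s_i$ occurs in $D_{i-1}\setminus u$, put $D_i=D_{i-1}$. Otherwise put $D_i=D_{i-1}\cup\dn\nu_i$, where $\nu_i$ is the first occurrence of $s_i$ outside $D_{i-1}$. Every occurrence of $s_i$ in $u$ is comparable with, hence below, an element of $D_{i-1}\setminus u$. So in the second case $u$ and $D_{i-1}$ contain the same occurrences of $s_i$. Then $\nu_i$ is the first $s_i$ in $b$, and $\#(\dn\nu_i\setminus u)\le L$ as required.

The ideal $D=D_n$ depends only on $\nu$ and on $n-1$ binary choices. Since every letter occurs in $D\setminus u$, we have $u\subseteq D$ and $r_S(b)\le\#(D\setminus u)$.
\end{proof}

\begin{proposition}\label{Prop=Count}
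Let $\cC$ be a set of $c$-cuts of $w$ of diameter $\lesssim R$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{\gamma\in\cC}\mu_R(\gamma)\lesssim1$;
\item $\sum_{\gamma\in\cC}\mu_R^{s}(\gamma)\lesssim1$ for every vertex $s$, if all cuts in $\cC$ have the same level;
\item $\sum_{\gamma\in\cC}\mu_R^\hv(\gamma)\lesssim1$, if all cuts in $\cC$ are stiff.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the three statements together by induction on $\#S$, keeping $\varepsilon$ fixed and allowing $s\notin S$ in (b). Write $\mu^\cE$ for the weight in question. Since $\mu_R^\cE\asymp\mu_{2R}^\cE$, we may assume that $R$ is dyadic. If $\#S\le1$, or if $S$ is a light block in case (c), there are only $O(1)$ cuts.

Suppose $S=S_1\sqcup S_2$ with $S_1\perp S_2$ both non-empty. A cut is then a pair of cuts in $W_{S_1}$ and $W_{S_2}$, and the weights multiply. This gives (a) and (c). For (b) we may assume $s\notin S_2$. Fixing the second cut fixes the level of the first, so we apply (b) to $S_1$ and then (a) to $S_2$.

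From now on $S$ is a block. For a cut $\gamma$ with legs $a,b$ put $r(\gamma)=\max(r_S(a),r_S(b))\geq2$.

\medskip\noindent{\bf Claim.} If $\cC'\subseteq\cC$ has diameter $\lesssim L$ and $r>L$ on $\cC'$, then $\sum_{\gamma\in\cC'}\mu^\cE_L(\gamma)\lesssim1$.

\medskip\noindent{\it Proof of the claim.} After splitting $\cC'$ into $O(1)$ parts and using symmetry, we may assume that its diameter is at most $L$ and that a fixed letter $t$ occurs at depth at most $L$ in none of the second legs. Then $i=|u|_t$ is constant on $\cC'$. Indeed, if $|u'|_t>|u|_t$, then $t$ occurs in $w\setminus u$ at depth at most $\#(u'\setminus u)\le L$.

Let $t_1<t_2<\dots$ be the occurrences of $t$ in $w$. If $t\in c$, let $w'$ consist of the elements incomparable with $t_{i+1}$. If $t\notin c$, let $w'$ consist of the elements that are neither $\le t_i$ nor $\ge t_{i+1}$, a missing occurrence imposing no condition. Then $w'$ is convex and does not contain the letter $t$. Each $\gamma\in\cC'$ restricts to a $(c\setminus\{t\})$-cut of $w'$ with legs $a_{S\setminus\{t\}}$ and $b_{S\setminus\{t\}}$. The set $u\setminus w'$ is the same for all $\gamma$, so restriction translates positions and levels. It preserves stiffness. It also preserves $\mu_L^\cE$, because no block containing $t$ is born for $\gamma$ by scale $L$. The claim follows by induction.

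\medskip
The claim disposes of the cuts with $r(\gamma)>R$. For the others, let $L(\gamma)$ be the dyadic number $L$ with $L<r(\gamma)\le2L\le R$.

\medskip\noindent{\it Case (b).} Fix one cut $(u^0,c,v^0)$ in $\cC$. For any other cut, $u\setminus u^0$ and $u^0\setminus u$ are both non-empty. By \eqref{Eqn=Orth} their labels cannot exhaust the block $S$. So $|u|_t=|u^0|_t$ for some $t$, and we may fix $t$. The first occurrence of $t$ in either leg is now a fixed element of $w$.

Apply Lemma \ref{Lem=Anchor} with $L=r_S(b)$, and likewise to the other leg. This divides the cuts into $O(1)$ classes. On a class $D$ is fixed and $r_S(b)\asymp\#D-|u|$, which is constant. The same goes for $r_S(a)$. So $L(\gamma)$ takes $O(1)$ comparable values $L$ on the class, and the class has diameter $\lesssim L$. Since $\mu_R^\cE\le\mu_L^\cE$, the claim finishes this case.

\medskip\noindent{\it Cases (a) and (c).} Here $S\in\cE$. Let $M(\gamma)$ be the least dyadic $M\in[2L(\gamma),R]$ with $M\ge\min(\rho_S(a),\rho_S(b))$, or $R$ if there is none. The block $S$ is alive at the dyadic scales in $[2L,M)$ and born at those in $[M,R]$. Hence
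\begin{equation}\label{Eqn=Weight}
\mu_R^\cE(\gamma)\le\frac{2L}{M}\Big(\frac MR\Big)^\varepsilon\mu_L^\cE(\gamma),\qquad L=L(\gamma),\quad M=M(\gamma).
\end{equation}
The cuts with a given $M$ lie in $O(1)$ sets of diameter $\lesssim M$. This is clear for $M=R$. Otherwise, say, $\rho_S(b)\le M$. Then the last occurrence in $w$ of some letter has depth at most $M$ in $b$, and Lemma \ref{Lem=Anchor} applies. Let $\cC'$ be one of these sets. By \eqref{Eqn=Weight} and $\sum_M(M/R)^\varepsilon\lesssim1$, it suffices to prove
\begin{equation}\label{Eqn=Pack}
\sum_{\gamma\in\cC'}L(\gamma)\,\mu^\cE_{L(\gamma)}(\gamma)\lesssim M.
\end{equation}

Splitting again, we may assume that $r(\gamma)$ is the depth in $b$ of the first occurrence of a fixed letter $t$. If $|u|_t=i$, this occurrence is $t_{i+1}$. By Lemma \ref{Lem=Anchor} and the claim, the cuts with given $i$ and $L$ contribute $\lesssim L$ to \eqref{Eqn=Pack}. For each value of $i$ choose a cut, with ideal $u_i$, for which $L$ is largest. Summing a geometric series, the cuts with given $i$ contribute $\lesssim\#(\dn t_{i+1}\setminus u_i)$.

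The sets $\dn t_{i+1}\setminus u_i$ are disjoint, since $t_{i+1}\in u_{i'}$ for $i<i'$. Each has at most $M$ elements, and $\cC'$ has diameter $\lesssim M$. So the occurrences of any letter in their union lie among $\lesssim M$ consecutive ones. The union therefore has $\lesssim M$ elements, which proves \eqref{Eqn=Pack}.
\end{proof}

\section{The optimal Khintchine constant}\label{Sect=Khin}

\subsection{The upper estimate}\label{Sect=Upper}
For thin $s$ identify $\cH_s$ with $\bC$ through the generator of $\bZ_2$. The diagonal part of this generator is zero, so only thick tripods contribute to \eqref{Eqn=Expand}. Furthermore, if the letters of $g\in W$ are thin and adjacent to those of $c$, then the definition gives
\begin{equation}\label{Eqn=Slide}
x[ug,c,v]=x[u,c,gv]\qquad\text{whenever $ugcv$ is reduced.}
\end{equation}
This Hankel symmetry is the reason why a light block costs only a logarithm. Call a light block $B$ {\bf long} in $a\in W$ if $|a_B|\ge3$.

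\begin{lemma}\label{Lem=Long}
Let $B=\{s,t\}$ be long in $a$, with $a_B=st\cdots$. Then $B$ is orthogonal to all initial letters of $a$ other than $s$, and to all other long blocks of $a$. The product $sta$ is reduced, and it has the same initial letters and long blocks as $a$.
\end{lemma}

\begin{proof}
For the first assertion apply \eqref{Eqn=Orth} to $a_B$ and an initial letter, or to $a_B$ and $a_{B'}$. In the latter case the two ideals share at most one element, so both differences contain both of their letters. The product $sta$ is reduced because $t$ is not initial in $a$. We have $(sta)_B=st\,a_B$, and $(sta)_{B'}=a_{B'}$ for every set $B'\perp B$. Now apply the first assertion to $a$ and to $sta$.
\end{proof}

We also use a classical device from the theory of Hankel operators \cite{Peller}. Let $\theta_1=1_{\{0,1\}}$. For dyadic $N\ge2$, let $\theta_N$ vanish outside $(N/2,2N)$, equal $1$ at $N$, and be affine on $[N/2,N]$ and $[N,2N]$. Then $\sum_N\theta_N=1$ on $\bN$. The polynomial $\sum_n\theta_N(n)\zeta^n$ is a combination of two shifted Fej\'er kernels and has $L^1(\mathbb T)$-norm at most $2$. By the factorization $H^1=H^2\cdot H^2$,
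\begin{equation}\label{Eqn=Fact}
\theta_N=\phi\ast\psi\quad\text{for some }\phi,\psi\in\ell^2(\bN)\text{ with }\|\phi\|_2\|\psi\|_2\le2.
\end{equation}

\begin{proposition}\label{Prop=Upper}
For $d\ge2$ we have $K_d\lesssim d^h(\log d)^\ell$. If $h=0$, then $K_d\lesssim(\log d)^{\ell-1}$.
\end{proposition}

\begin{proof}
Let $x\in\cB(\cK)\otimes\Sigma_d$ with $\|j_d(x)\|\le1$, and let $\xi,\eta$ be unit vectors. The {\bf shape} of a thick tripod consists of $c$ together with the initial letters and the long blocks of each leg. There are $O(1)$ shapes, so it suffices to bound the part of \eqref{Eqn=Expand} of one shape. By \eqref{Eqn=Red}, the triples $(u,v,z)$ of this shape form a product set.

\medskip\noindent{\it Step 1: Coordinates.} Let $\Lambda_1$ be the set of blocks long in both $cu^{-1}$ and $cz$, and $\Lambda_2$ the set of those long in both $cv$ and $cz$. By \eqref{Eqn=Thin} these sets are disjoint. By Lemma \ref{Lem=Long}, the blocks in $\Lambda=\Lambda_1\cup\Lambda_2$ are orthogonal to each other and to $c$. Write $B=\{s_B,t_B\}$ with $s_B$ initial in $z$. Again by \eqref{Eqn=Thin}, the other leg in which $B$ is long has $t_B$ as an initial letter, and the remaining leg has no initial letter in $B$.

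For $n\in\bZ^\Lambda$ put $g^n=\prod_B(s_Bt_B)^{n_B}$, and write $n=n_1+n_2$ with $n_i$ supported on $\Lambda_i$. By Lemma \ref{Lem=Long}, the tripods of our shape are parametrized bijectively by
\[
u=u_0g^{n_1},\qquad v=g^{-n_2}v_0,\qquad z=g^kz_0,\qquad n,k\in\bN^\Lambda .
\]
Here $(u_0,c,v_0,z_0)$ runs over the tripods of the same shape in which $|a_B|\in\{3,4\}$ for each $B\in\Lambda$ and each of the two legs $a$ in which $B$ is long. The variables $u_0,v_0,z_0$ range independently, and we may restrict to $|u_0|,|v_0|\le d$. We have
\[
ucz=u_0g^jcz_0,\qquad v^{-1}cz=v_0^{-1}g^{j'}cz_0,\qquad\text{where } j=k+n_1,\quad j'=k+n_2 .
\]

\medskip\noindent{\it Step 2: Counting.} For $j,j'\in\bN^\Lambda$ call $(u_0g^j,c,z_0)$ a {\bf row cut} and $(v_0^{-1}g^{j'},c,z_0)$ a {\bf column cut}. The first leg $a$ of a row cut satisfies
\begin{equation}\label{Eqn=Leg}
|a_B|-2j_B\in\{3,4\}\quad(B\in\Lambda_1),\qquad|a_B|=2j_B\quad(B\in\Lambda_2).
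\end{equation}
So the cut determines $(u_0,j,z_0)$. It is also stiff. Indeed, the blocks in $\Lambda$ have $|(cz_0)_B|\le4$. Any other block $B$ long in $cz_0$ is orthogonal to those in $\Lambda$, so $a_B=(cu_0^{-1})_B$, which has length at most $2$. We claim that for every $y\in W$,
\begin{equation}\label{Eqn=Rows}
\sum_{\gamma\text{ row cut of }y}\mu_d^\hv(\gamma)\lesssim1 .
\end{equation}
By Proposition \ref{Prop=Count}(c), it is enough to cover these cuts by $O(1)$ sets of diameter $\lesssim d$.

If $s$ lies in no block of $\Lambda$, the $s$-coordinate of the position is at most $d$. Let $s\in B\in\Lambda$, and suppose that two row cuts of $y$ have $s$-coordinates $i,i'$ with $d+1<i\le i'-3$. The occurrences of $s$ numbered $i-1,\dots,i+3$ then lie in the factor $(s_Bt_B)^{j_B}$ of the second cut. In $y$, each letter of this factor from the third onwards covers only its predecessor. Hence the five letters from the $(i+1)$-th to the $(i+3)$-th $s$ lie in the prefix $(cz_0)_B$ belonging to the first cut, a contradiction. So the $s$-coordinates exceeding $d+1$ differ by at most $2$. This proves \eqref{Eqn=Rows}. The same statements hold for column cuts.

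\medskip\noindent{\it Step 3: The sum for fixed $z_0$.} Consider the operator matrices
\[
Y_n=\big(x[u_0g^{n_1},c,g^{-n_2}v_0]\big)_{u_0,v_0},\qquad n\in\bN^\Lambda.
\]
Put $\tilde g^n=g^{n_1-n_2}$. By \eqref{Eqn=Slide}, the $(u_0,v_0)$-entry of $Y_{n+n'}$ is $x[u_0\tilde g^n,c,\tilde g^{n'}v_0]$. As in \eqref{Eqn=Leg}, the maps $(u_0,n)\mapsto u_0\tilde g^n$ and $(v_0,n')\mapsto\tilde g^{n'}v_0$ are injective. Thus $(Y_{n+n'})_{n,n'}$ is a submatrix of $J_c(x)$, and so it is a contraction.

For a tuple $\mathbf N=(N_B)_{B\in\Lambda}$ of dyadic numbers put $\theta_{\mathbf N}(n)=\prod_B\theta_{N_B}(n_B)$. Take tensor products $\phi,\psi$ of the sequences in \eqref{Eqn=Fact}. Multiplying the Hankel matrix by the row $(\phi(n)\zeta^n)_n$ and the column $(\psi(n')\zeta^{n'})_{n'}$ gives
\[
\sup_{\zeta\in\mathbb T^\Lambda}\Big\|\sum_n\theta_{\mathbf N}(n)\zeta^nY_n\Big\|\le2^{\#\Lambda}.
\]
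The pair $(j,j')$ determines $(n,k)$, and $j-j'=n_1-n_2$. So the matrix with entry $\theta_{\mathbf N}(n)Y_n$ at $(k+n_1,k+n_2)$, and zero elsewhere, is the compression to $\bN^\Lambda$ of a convolution operator on $\bZ^\Lambda$. Its norm is therefore at most $2^{\#\Lambda}$.

Insert $1=\sum_{\mathbf N}\theta_{\mathbf N}(n)$ into our sum, and call the resulting terms $E_{\mathbf N}$. Only tuples with all $N_B\le d$ contribute. The term $E_{\mathbf N}$ involves only rows with $2j_B+1\ge N_B$ for $B\in\Lambda_1$, and columns with $2j_B'+1\ge N_B$ for $B\in\Lambda_2$. Call these admissible. We have shown that
\begin{equation}\label{Eqn=EN}
|E_{\mathbf N}|\lesssim\sum_{z_0}\Big(\sum_{(u_0,j)\text{ adm.}}\|\eta_{u_0g^jcz_0}\|^2\Big)^{1/2}\Big(\sum_{(v_0,j')\text{ adm.}}\|\xi_{v_0^{-1}g^{j'}cz_0}\|^2\Big)^{1/2}.
\end{equation}

\medskip\noindent{\it Step 4: Summation.} Let $N_\ast$ be the $(\ell+1)$-th largest entry of $\mathbf N$, or $1$ if $\#\Lambda\le\ell$. Let $\gamma,\gamma'$ be an admissible row cut and an admissible column cut with the same $z_0$. We claim that
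\begin{equation}\label{Eqn=Pair}
\mu_d^\hv(\gamma)\,\mu_d^\hv(\gamma')\ge(2d)^{-2h}N_\ast^{1/2}.
\end{equation}
For either cut we have $\dim_\hv\le h$ at each scale, and $\dim_\hv\le h-\frac12$ unless $h$ heavy blocks are alive. Suppose both cuts have $h$ alive heavy blocks at a scale $N$ with $2\le N\le N_\ast$. All these blocks are alive for $cz_0$. By Lemma \ref{Lem=Alive} and the maximality of $h$, the two families coincide. By \eqref{Eqn=Leg} and admissibility, each $B\in\Lambda$ with $N_B\ge N$ is alive for the first leg of $\gamma$ or of $\gamma'$. It is therefore orthogonal to the $h$ heavy blocks. This produces a family of type $(h,\ell+1)$, which is impossible. So \eqref{Eqn=Pair} holds.

For each $z_0$, the bound \eqref{Eqn=Pair} also holds for the product of the smallest admissible row weight and the smallest admissible column weight. Insert these in \eqref{Eqn=EN}. The Cauchy--Schwarz inequality and \eqref{Eqn=Rows} give $|E_{\mathbf N}|\lesssim d^hN_\ast^{-1/4}$. The number of tuples with given $N_\ast$ is $\lesssim(\log d)^\ell(\log 2N_\ast)^{\#S}$. Hence $\sum_{\mathbf N}|E_{\mathbf N}|\lesssim d^h(\log d)^\ell$.

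If $h=0$, then $W$ is the product of a finite group and $\ell$ infinite dihedral groups, and $\#\Lambda\le\ell$. If $\#\Lambda=\ell$, then $|u_0|,|v_0|=O(1)$, so $E_{\mathbf N}\ne0$ forces $\max_BN_B\gtrsim d$. Whether or not $\#\Lambda=\ell$, only $\lesssim(\log d)^{\ell-1}$ tuples contribute.
\end{proof}

\subsection{The lower estimate}
We first construct test elements in Hecke algebras. They are radial in each factor, like those used for hyperbolic groups in \cite{Nica2}. Call a block {\bf small} if it is a pair or consists of three thin vertices. Every heavy block contains a small heavy block, so every type is realized by small blocks.

\begin{lemma}\label{Lem=Test}
Consider $C^\ast_{r,q}(W)$ with all $q_s\ge1$, and let $B_1,\dots,B_r$ be orthogonal small blocks. For $n\in\bN^r$ let $y_n$ be the $L^2$-normalized sum of the $T_{w_1\cdots w_r}$ with $w_i\in W_{B_i}$ and $|w_i|=n_i$. Then for every function $\beta\ge0$ on $\{1,\dots,d\}^r$,
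\[
\Big\|\sum_n\beta(n)y_n\Big\|\gtrsim\sum_n\beta(n)\prod_{i:\,B_i\text{ heavy}}n_i .
\]
\end{lemma}

\begin{proof}
By taking tensor products it suffices to treat one block $B$ and to find a vector $\xi\neq0$ with the following property: for $1\le n\le d$, the quotient $\langle y_n\xi,\xi\rangle/\|\xi\|^2$ is $\gtrsim1$ if $B$ is light and $\gtrsim n$ if $B$ is heavy.

The group $W_B$ is $\bZ_2\ast\bZ_2$, $\bZ_2^{\ast3}$ or $\bZ_2^2\ast\bZ_2$. Let $\lambda$ be $1$, $2$ or $(1+\sqrt5)/2$ respectively. There are $\asymp\lambda^n$ elements of length $n\geq1$. The same is true for those having a prescribed letter as their only initial letter; in the last case these are counted by Fibonacci numbers. Put $\xi(w)=\lambda^{-|w|/2}$ for $w\in W_B$ with $|w|\le2d$, and $\xi(w)=0$ otherwise. Then $\|\xi\|^2\asymp d$.

All terms in \eqref{Eqn=Hecke} are non-negative. A thick tripod in $W_B$ with $|ucv|=n$ and $|z|\le d$ contributes $\asymp\lambda^{-|u|-|v|-|z|}$. If $B$ is light, take $c=v=e$; there is such a tripod for each value of $|z|$. If $B$ is a pair with a thick vertex $s$, take $c=s$; there is one for each value of $|z|$ and of $|u|<n$. If $B$ has three vertices, take $c=e$ and give each non-trivial leg its own vertex as sole initial letter. By \eqref{Eqn=Red} this yields $\gtrsim\lambda^{|u|+|v|+|z|}$ tripods for each value of $|z|$ and of $|u|\le n$. So $\langle y_n\xi,\xi\rangle$ is $\gtrsim d$ in the first case and $\gtrsim nd$ in the other two.
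\end{proof}

To transfer these elements to arbitrary vertex algebras we use matrix coefficients.

\begin{lemma}\label{Lem=Third}
For each $s$ there are $k_s\in\{1,2\}$ and a self-adjoint $b_s\in M_{k_s}(\bC)\otimes A_s^\circ$ with $(\mathrm{id}\otimes\varphi_s)(b_s^2)=1$ and $(\mathrm{id}\otimes\varphi_s)(b_s^3)=p_s1$, where $p_s=0$ if $s$ is thin and $p_s>0$ if $s$ is thick.
\end{lemma}

\begin{proof}
For thin $s$ take the generator. Let $s$ be thick. If some self-adjoint $x\in A_s^\circ$ has $\varphi_s(x^3)\ne0$, take a real multiple of $x$. Otherwise polarization gives
\[
\varphi_s(x^2y+xyx+yx^2)=3\varphi_s(y)
\]
for all $y\in A_s$ and all self-adjoint $x\in A_s^\circ$ with $\varphi_s(x^2)=1$. The choice $y=x^2$ shows that $x^2\Omega=\Omega$. So $\varphi_s(xyx)=\varphi_s(y)$, and replacing $y$ by $yx$ gives $\varphi_s(xy)=\varphi_s(yx)$. Such $x$ span $A_s^\circ$. Hence $\varphi_s$ is a GNS-faithful trace, thus faithful, and $x^2=1$.

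Every self-adjoint element of $A_s$ therefore has at most two spectral values. So $A_s$ is $\bC^2$ with the uniform state, which is excluded, or $M_2(\bC)$ with its trace. In the latter case take $b_s=3^{-1/2}\sum_{i=1}^3\overline{\sigma_i}\otimes\sigma_i$, where the $\sigma_i$ are the Pauli matrices. It satisfies $b_s^2=1+\frac2{\sqrt3}b_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=A}(ii)]
By Proposition \ref{Prop=Upper} and $K_d\ge1$, only the lower estimate for large $d$ remains. Choose $q_s\ge1$ corresponding to the $p_s$ of Lemma \ref{Lem=Third}. Then $C^\ast_{r,q}(W)$ and $A$ have the same thin vertices. Put $\cK=\bigotimes_s\bC^{k_s}$ and $b_w=b_{s_1}\cdots b_{s_d}\in\cB(\cK)\otimes\Sigma_d$ for reduced $w=s_1\cdots s_d$. Define a linear map $\Theta$ by $\Theta(T_w)=b_w$.

The maps $V_w:\cK\to\cK\otimes\cH_w$, $\zeta\mapsto b_w(\zeta\otimes\Omega)$, satisfy $V_{uv}=(V_u\otimes1)V_v$ for reduced products, so they are isometries. Let $D_c$ be the compression of $b_c$ to $\cK\otimes\cH_c$. For every cut,
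\[
b_{ucv}[u,c,v]=(V_u\otimes1)D_c(V_{v^{-1}}\otimes1)^\ast,\qquad V_c^\ast D_cV_c=p_c1 .
\]
Comparing \eqref{Eqn=Expand} with \eqref{Eqn=Hecke}, we see that $V=\bigoplus_wV_w$ satisfies $V^\ast\Theta(x)V=1\otimes x$. Hence, for $x$ of length $d$,
\begin{equation}\label{Eqn=Transfer}
\|\Theta(x)\|\ge\|x\|,\qquad\|j_d(\Theta(x))\|\lesssim\max_{k,c}\big\|(x(ucv))_{|u|=k,\ |v|=d-k-|c|}\big\|,
\end{equation}
where the entries with $ucv$ not reduced are set to zero.

Take small blocks $B_1,\dots,B_r$ of type $(h,\ell)$, with the heavy ones listed first. For $i\ge2$ let $\beta_i$ be the indicator of $\{\lfloor d/r\rfloor\}$ if $B_i$ is heavy. If $B_i$ is light, let $\beta_i(t)=1/t$ for $1\le t\le d/r$ and $\beta_i(t)=0$ otherwise. Put $\beta(n)=\prod_{i\ge2}\beta_i(n_i)$ if $n_1+\dots+n_r=d$, and $\beta(n)=0$ otherwise. Let $x=\sum_n\beta(n)y_n$. Since $n_1\ge d/r$ on the support of $\beta$, Lemma \ref{Lem=Test} gives $\|x\|\gtrsim d^h(\log d)^\ell$ if $h\ge1$, and $\|x\|\gtrsim(\log d)^{\ell-1}$ if $h=0$.

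It remains to bound the matrices in \eqref{Eqn=Transfer}. For $u\in W_{B_1}\times\dots\times W_{B_r}$ let $n(u)\in\bN^r$ list the lengths of its components, and let $\sigma(u)$ be the number of elements with the same list. The sphere sizes found in Lemma \ref{Lem=Test} give
\[
0\le x(ucv)\lesssim\beta\big(n(u)+n(c)+n(v)\big)\,\sigma(u)^{-1/2}\sigma(v)^{-1/2}.
\]
So each norm is at most a constant times that of $(\beta(n+n(c)+n'))_{n,n'}$, where $n$ and $n'$ have prescribed coordinate sums. Dropping first coordinates, this is a submatrix of the tensor product of the Hankel matrices of $\beta_2,\dots,\beta_r$. For a heavy block the Hankel matrix is a partial isometry. For a light block it is uniformly bounded by Hilbert's inequality. Thus $\|j_d(\Theta(x))\|\lesssim1$, and $K_d\gtrsim\|x\|$.
\end{proof}

\section{Optimal Haagerup inequalities for right-angled Hecke C$^\ast$-algebras}\label{Sect=Haag}

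We now compare the weights on all three sides of a tripod.

\begin{lemma}\label{Lem=Tripod}
The sides of a thick tripod can be numbered $\gamma_1,\gamma_2,\gamma_3$, and a vertex $s$ can be chosen, so that
\[
\mu_d^{s}(\gamma_1)\,\mu_d(\gamma_2)\,\mu_d(\gamma_3)\ge(2d)^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Fix a scale. Consider the pairs $(\gamma,C)$ where $\gamma$ is a side and $C$ is a maximal born block of $\gamma$. Let $\kappa$ be the number of pairs with $C$ alive for $\gamma$, and $\kappa'$ the number of the others, which we call dormant. We first show that
\begin{equation}\label{Eqn=Kappa}
\kappa+\min(\kappa',2)\le\alpha .
\end{equation}

Two sides share one leg and together involve all three. So a block that is born, or alive, for two sides is so for all three. By \eqref{Eqn=Thin}, a light block is born for at most one side. Let $\cF$ be the set of blocks alive for some side. By Lemma \ref{Lem=Alive} it is an orthogonal family, say of type $(i,j)$, and $\kappa\le3i+j$. By the same lemma, a dormant block is either contained in a member of $\cF$ or orthogonal to all of them.

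Suppose that $(\gamma,C)$ is dormant and $C\subseteq B\in\cF$. By maximality of $C$, the block $B$ is not alive for $\gamma$. So it is alive for exactly one side. It is heavy, since otherwise $B=C$ would be a light block born for two sides. Thus $\kappa\le3i+j-2$, and \eqref{Eqn=Kappa} holds.

Suppose instead that all dormant blocks are orthogonal to the members of $\cF$. If $\kappa'\ge1$, adding one of them to $\cF$ shows that $3i+j\le\alpha-1$. If $\kappa'\ge2$, let $C,C'$ come from two dormant pairs. If $C\perp C'$, add both. Otherwise add the block $C\cup C'$. It is heavy, since otherwise $C=C'$ would be a light block born for two sides. In both cases $3i+j\le\alpha-2$. This proves \eqref{Eqn=Kappa}.

Now take the first scale at which a block is born for some side. Call this side $\gamma_1$, and let $s$ be a vertex of the block. If there is no such scale, choose arbitrarily. At earlier scales the three local dimensions add up to $0\le\alpha-1$. From that scale on, using $\mu^s$ on $\gamma_1$ omits exactly one pair. The sum is then $\kappa-1+\varepsilon\kappa'$, or $\kappa+\varepsilon(\kappa'-1)$ with $\kappa'\ge1$. Since $\varepsilon\kappa'\le1$, both are at most $\alpha-1$ by \eqref{Eqn=Kappa}. There are at most $\log_2(2d)$ dyadic scales up to $d$, and the lemma follows.
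\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=B}]
Replacing $q_s$ by $q_s^{-1}$ and $T_s$ by $-T_s$ is a trace-preserving isomorphism \cite[Section 4]{CKL}. So we may assume that all $q_s\ge1$.

Let $x\in\Sigma_d$ and $\|x\|_2=\|\xi\|=\|\eta\|=1$. Divide the thick tripods in \eqref{Eqn=Hecke} into $O(1)$ classes, according to $c$ and to the side $\gamma_1$ and vertex $s$ of Lemma \ref{Lem=Tripod}. Fix a class. Let $\mu$ stand for $\mu_d^s$ on the distinguished side and for $\mu_d$ on the other two. For $|u|=k$, $|v|=d-k-|c|$ and $z\in W$ put
\begin{gather*}
F_k(u,v)=|x(ucv)|\,\mu(u,c,v)^{1/2},\qquad G_k(v,z)=|\xi(v^{-1}cz)|\,\mu(v^{-1},c,z)^{1/2},\\
H_k(z,u)=|\eta(ucz)|\,\mu(u,c,z)^{1/2},
\end{gather*}
with value $0$ when the product is not reduced. By Lemma \ref{Lem=Tripod}, the class contributes at most
\[
p_c(2d)^{\frac{\alpha-1}2}\sum_k\operatorname{Tr}(F_kG_kH_k)\le p_c(2d)^{\frac{\alpha-1}2}\sum_k\|F_k\|_{HS}\|G_k\|_{HS}\|H_k\|_{HS}.
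\]
All cuts that occur have level at most $d$, so those of any one word form a set of diameter at most $2d$. On each side the level and $k$ determine each other. By Proposition \ref{Prop=Count}(b), the sequence of Hilbert--Schmidt norms of the distinguished side is $O(1)$ in $\ell^\infty$. By Proposition \ref{Prop=Count}(a), the other two sequences are $O(1)$ in $\ell^2$. Hence $\|x\|\lesssim d^{(\alpha-1)/2}$. The upper bound on $\Sigma_0+\dots+\Sigma_d$ follows by the Cauchy--Schwarz inequality.

For the lower bounds take $r=i+j$ orthogonal small blocks of type $(i,j)$ with $3i+j=\alpha$, and let $d$ be large. In Lemma \ref{Lem=Test} let $\beta$ be the indicator of $n_1+\dots+n_r=d$. The resulting $x\in\Sigma_d$ has $\|x\|\gtrsim d^{r-1+i}$ and $\|x\|_2\lesssim d^{(r-1)/2}$. The quotient is $\gtrsim d^{(\alpha-1)/2}$. In the same way, the indicator of $n_1+\dots+n_r\le d$ gives a quotient $\gtrsim d^{r/2+i}=d^{\alpha/2}$.
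\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor=C}]
The first statement is the case $q=1$ of Theorem \ref{Thm=B}. Let $\Delta$ be any non-empty finite graph, and let $\Gamma$ arise from $\Delta$ by replacing each vertex with two non-adjacent copies. By \cite{DJ}, the Artin group of $\Delta$ is commensurable with the Coxeter group of $\Gamma$. By \cite{Nica1}, commensurable groups have the same degree of rapid decay.

Orthogonal blocks of $\Gamma$ project to orthogonal subsets of $\Delta$. Each projection either is a single vertex, in which case the block is light, or contains a non-adjacent pair. Conversely, the preimage of a vertex is a light block and the preimage of a non-adjacent pair is a heavy block. So $\alpha$ is the maximum of $3i+j$ over orthogonal families of $i$ non-adjacent pairs and $j$ vertices in $\Delta$. These families correspond to the special subgroups $\mathbb F_2^{\,i}\times\bZ^j$.
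\end{proof}

\begin{example}
Let $\Gamma$ be the square. According as none, one or both of its non-adjacent pairs contain a vertex with $q_s\ne1$, the Khintchine constant has order $\log d$, $d\log d$ or $d^2$. The Haagerup constant on $\Sigma_d$ has order $d^{1/2}$, $d^{3/2}$ or $d^{5/2}$. Among Artin groups, $\bZ^n\ast\bZ$ has degree of rapid decay $\max(n,3)/2$ for $n\ge1$, and the group of the pentagon has degree $2$.
\end{example}

\begin{remark}
The proof in \cite[Section 5]{CKL} of simplicity and uniqueness of the trace for $q$ near $1$ uses the Haagerup inequality only through the polynomial growth of its constant. With Theorem \ref{Thm=B} in place of the linear bound, that argument is unaffected by Example \ref{Ex=Square}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Buchholz} A. Buchholz, \emph{Norm of convolution by operator-valued functions on free groups}, Proc. Amer. Math. Soc. 127 (1999).

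\bibitem{CF} M. Caspers, P. Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. 11 (2017).

\bibitem{CKL} M. Caspers, M. Klisse, N. S. Larsen, \emph{Graph product Khintchine inequalities and Hecke C$^\ast$-algebras: Haagerup inequalities, (non)simplicity, nuclearity and exactness}, J. Funct. Anal. 280 (2021); arXiv:1912.09061.

\bibitem{CR} I. Chatterji, K. Ruane, \emph{Some geometric groups with rapid decay}, Geom. Funct. Anal. 15 (2005).

\bibitem{CM} B. Collins, A. Miyagawa, \emph{Operator-valued Khintchine inequality for $\epsilon$-free semicircles}, arXiv:2503.10558.

\bibitem{DJ} M. W. Davis, T. Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000).

\bibitem{Haagerup} U. Haagerup, \emph{An example of a non nuclear C$^\ast$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).

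\bibitem{KP} M. Klisse, H. Perovi\'c, \emph{Quantum metric structures on Iwahori--Hecke algebras}, arXiv:2508.07857.

\bibitem{Nica1} B. Nica, \emph{On the degree of rapid decay}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{Nica2} B. Nica, \emph{On operator norms for hyperbolic groups}, J. Topol. Anal. 9 (2017).

\bibitem{Peller} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{RX} \'E. Ricard, Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. 599 (2006).

\bibitem{Santos} P. O. Santos, \emph{A centroid framework for operator-valued Haagerup inequalities}, arXiv:2608.26643.

\bibitem{STY} P. O. Santos, R. Tripathi, P. Youssef, \emph{Khintchine inequalities, trace monoids and Tur\'an-type problems}, arXiv:2506.02517.

\bibitem{Sapir} M. Sapir, \emph{The rapid decay property and centroids in groups}, J. Topol. Anal. 7 (2015).

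\bibitem{Viennot} G. X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Lecture Notes in Math. 1234, Springer, 1986.

\end{thebibliography}

\end{document}
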